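\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sHom}{\mathcal{H}om}
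\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rk}{rk}

\title[Moduli of holomorphic triples: a direct construction]{A direct construction of the moduli of Bridgeland semistable holomorphic triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bunnett and Rinc\'on-Hidalgo that Bridgeland semistable holomorphic triples of fixed class and phase, on a curve of positive genus, form an algebraic stack of finite type with a proper good moduli space. The proof identifies the stack with a GIT quotient stack of a Quot scheme. It applies to every numerical stability condition on chains of any length, and it shows that the good moduli space is projective.
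\end{abstract}

\maketitle

\section{Introduction}

This paper shows that moduli of Bridgeland semistable holomorphic chains can be constructed in the same way as moduli of vector bundles on a curve.

Let $C$ be a curve of genus $g\geq 1$. A holomorphic chain of length $n$, in the sense of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{ACGP01}, is a diagram
\[E_1\longrightarrow E_2\longrightarrow\cdots\longrightarrow E_n\]
of coherent sheaves on $C$. Chains of length two are called triples. We write $\cT_{C,n}$ for the bounded derived category of chains. Schmitt \cite{S03} used geometric invariant theory (GIT) to build moduli spaces for the classical notion of stability. For stability conditions in the sense of Bridgeland \cite{B07} we prove the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $n\geq 1$, $\sigma\in\Stab(\cT_{C,n})$, $\beta\in\ZZ^{2n}$ and $\phi\in\RR$. The $\sigma$-semistable objects of class $\beta$ and phase $\phi$ form an algebraic stack $\cM^{\beta,\phi}(\sigma)$ of finite type over $\CC$. It has a good moduli space, which is a projective scheme and in particular proper.
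\end{theorem}

For $n=2$, with properness in place of projectivity, this is the main theorem of Bunnett and Rinc\'on-Hidalgo \cite{BRH21}, who also treat certain glued stability conditions for $n>2$. They embed $\cT_{C,n}$ in the derived category of a variety, establish the open heart property, generic flatness and boundedness in the framework of \cite{AP06,BLMNPS21}, and apply the existence theorem of \cite{AHLH23}.

A later route is the theorem of Halpern-Leistner and Robotis \cite{HLR25} that a mass-Hom bound yields proper good moduli spaces. Such bounds pass through gluing and along connected components. Recently, Mizuno and Yoshida \cite{MY26} have gone from properness to projectivity, by wall-crossing, for the distinguished component of the stability manifold of a projective scheme.

To reach every $\sigma$ on triples, both routes need the description of $\Stab(\cT_{C,2})$ by Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRRHR19}. As stated there, it assumes for $g\geq2$ that certain pre-stability conditions have the support property.

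We work with one $\sigma$ at a time and never deform it. There are three steps.
\begin{enumerate}
\item A non-zero class in $H^1(C,\cO_C)$ shows that the stable factors of a torsion object are torsion. Hence $\sigma$ induces a slicing on chains of vector spaces.
\item This slicing provides a finite-dimensional algebra $B$ such that the semistable objects of phase $\phi$ are sheaves of $B$-modules on $C$.
\item These sheaves are exactly the GIT-semistable points of a Quot scheme.
\end{enumerate}
The last step gives openness, finite type and the projective good moduli space at once. We need no information about the stability manifold, no general theory of stability in families, and no valuative criterion. Beyond standard facts on sheaves and derived categories, the inputs are tilting theory for finite-dimensional algebras (Theorem \ref{thm:silting}) and King's moduli of quiver representations (Theorem \ref{thm:king}).

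Each step has predecessors. For $n=1$, step (1) is due to Gorodentsev, Kuleshov and Rudakov \cite{GKR04} and Macr\`i \cite{M07}. For $n=2$ the stability of skyscrapers is studied in \cite{MRRHR19}. Fu, Li and Zhao \cite{FLZ22} control the stable factors of skyscrapers on varieties with finite Albanese map, using Polishchuk's theorem that $\mathrm{Pic}^0$ fixes every numerical stability condition. See also \cite[Proposition 3.5]{LMPSZ25} for varieties fibred over a curve. Our Lemma \ref{lem:xi} is an infinitesimal substitute for Polishchuk's theorem.

Step (2) is modelled on \cite[Lemma 10.1]{B08}. Step (3) is the method of Simpson \cite{Si94}, in the quiver form of \'Alvarez-C\'onsul and King \cite{ACK07}, which was applied to quiver sheaves in \cite{MS17}. We prove it in full, because some of our degree weights may vanish and our semistable sheaves need not be pure.

\subsection*{Layout}
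Section 2 sets up the moduli problem and states the two quoted theorems. Section 3 carries out steps (1) and (2), and Section 4 constructs the moduli spaces.

\subsection*{Notation and conventions}
Schemes are of finite type over $\CC$, points are closed, and modules are right modules. The curve $C$ is smooth, connected and projective of genus $g\geq1$, and $\cO(1)$ is the line bundle of a fixed point of $C$. For a finite-dimensional algebra $B$ and a scheme $X$, we write $\Coh(X,B)$ for the category of coherent $B\otimes\cO_X$-modules.

\section{Preliminaries}

\subsection{Bridgeland stability conditions}

Put $\cT=\cT_{C,n}$. The ranks and degrees of the terms of a chain identify the numerical Grothendieck group $N(\cT)$ with $\ZZ^{2n}$.

A \emph{slicing} $\cP$ of a triangulated category consists of full additive subcategories $\cP(\phi)$, $\phi\in\RR$, with three properties: $\cP(\phi+1)=\cP(\phi)[1]$; $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$; and every object has a finite Harder--Narasimhan (HN) filtration with factors in the $\cP(\phi)$ of decreasing phase. We use the usual notation $\cP(I)$, $\cP(>\phi)$, etc.\ for the objects whose HN factors have phases in the given range.

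An element $\sigma=(Z,\cP)$ of $\Stab(\cT)$ consists of a slicing and a homomorphism $Z\colon N(\cT)\to\CC$ with $Z(E)\in\RR_{>0}e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$, subject to the support property. We use the support property only through its consequence that the abelian categories $\cP(\phi)$ have finite length. Their simple objects are called \emph{stable}. The \emph{stable factors} of an object are the Jordan--H\"older factors of its HN factors.

\subsection{Holomorphic chains and their families}

Let $A$ be the path algebra whose modules are the chains of $n$ vector spaces, and let $\cD=D^b(\fmod A)$. There are finitely many indecomposable $A$-modules, and each object of $\cD$ is a direct sum of shifts of them. We have $\cT=D^b(\Coh(C,A))$.

For $M\in\cD$ and $F\in D^b(C)$ there is an object $M\otimes F\in\cT$. For $E\in\cT$ and $x\in C$, let $E|_x\in\cD$ be the derived fibre and $\cO_x$ the skyscraper sheaf. Adjunction and duality for the divisor $x\subset C$ give
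\begin{equation}\label{eq:adj}
\Hom(E,M\otimes\cO_x)=\Hom(E|_x,M),\qquad \Hom(M\otimes\cO_x,E)=\Hom(M,E|_x[-1]).
\end{equation}
For $E,F\in\cT$ the function $x\mapsto\dim\Hom(E|_x,F|_x)$ is upper semicontinuous, since it is computed by the derived fibres of the perfect complex $\bR\sHom_{A\otimes\cO_C}(E,F)$.

\begin{definition}
A \emph{family} over a scheme $S$ is an object $E$ of the derived category of $A\otimes\cO_{C\times S}$-modules which is perfect over $\cO_{C\times S}$. The groupoid $\cM^{\beta,\phi}(\sigma)(S)$ consists of the families whose derived fibres $E_s$ all lie in $\cP(\phi)$ and have class $\beta$.
\end{definition}

\begin{remark}
This is the stack of \cite{BRH21}, which is defined there, following \cite{BLMNPS21}, through an embedding $\cT\subset D^b(Y\times C)$. The smooth projective variety $Y$ carries a vector bundle $U$ with $\bR\Hom(U,U)=A$, and $\cT$ is the image of $-\otimes^{\bL}_AU$. For any $S$ this functor embeds our families fully faithfully in the perfect complexes on $Y\times C\times S$, with right adjoint $\bR\mathrm{pr}_{C\times S*}\sHom(U,-)$. Both functors commute with base change. Testing the counit on fibres shows that the image consists of the perfect complexes with all fibres in $\cT$.
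\end{remark}

\subsection{Base change for hearts of finite length}

\begin{theorem}[{Koenig--Yang \cite[Theorem 6.1]{KY14}}]\label{thm:silting}
Let $(\cD^{\leq0},\cD^{\geq0})$ be a bounded t-structure on $\cD$ whose heart has finite length. There is a bounded complex $P$ of finitely generated projective $A$-modules which generates $\cD$ as a thick subcategory, satisfies $\Hom(P,P[j])=0$ for $j>0$, and has the following property. An object $M$ lies in $\cD^{\leq0}$ (resp.\ $\cD^{\geq0}$) if and only if $\Hom(P,M[j])=0$ for all $j>0$ (resp.\ $j<0$).
\end{theorem}

We discard repeated summands of $P$, so that $B=\End_{\cD}(P)$ is a basic algebra.

\begin{lemma}\label{lem:heart}
In this situation the heart $\cB\subset\cD$ is equivalent to $\fmod B$. There is a t-structure $(\cT^{\leq0},\cT^{\geq0})$ on $\cT$ with heart $\cH\cong\Coh(C,B)$ such that the following hold.
\begin{enumerate}
\item The two equivalences are compatible with forming $M\otimes F$, for $M\in\cB$ and $F\in\Coh(C)$.
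\item If $E|_x\in\cD^{\leq0}$ for all $x\in C$, then $E\in\cT^{\leq0}$. The same holds with $\geq0$ in place of $\leq0$.
\item In a family over $S$, the condition $E_s\in\cH$ is open. Families with all fibres in $\cH$ are equivalent, compatibly with base change, to $S$-flat objects of $\Coh(C\times S,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dg algebra $\widetilde B=\tau^{\leq0}\End^\bullet_A(P)$ is quasi-isomorphic to $\End^\bullet_A(P)$, and $H^0(\widetilde B)=B$. Since $P$ generates $\cD$, it is an invertible $\widetilde B$-$A$-bimodule in the derived sense, with inverse $P^\vee=\Hom^\bullet_A(P,A)$; see \cite[\S6]{Ke94}. Thus, for every scheme $X$, the functor $-\otimes_AP^\vee$ identifies the derived categories of $A\otimes\cO_X$ and $\widetilde B\otimes\cO_X$. It commutes with pullback and with tensoring by sheaves. It preserves and reflects perfectness over $\cO_X$, because $P^\vee$ and $A$ generate the same thick subcategory.

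As $\widetilde B$ lies in degrees $\leq0$, the usual truncations define a t-structure on $\widetilde B\otimes\cO_X$-modules, whose heart is the category of $B\otimes\cO_X$-modules. When $X$ is a point this is the given t-structure, and for $X=C$ it defines $\cH$. This proves (1).

Now (2) and (3) are standard facts about the underlying perfect complexes. For (2), represent the complex near $x$ by free modules with differentials vanishing at $x$. For (3), if $E_s$ is a sheaf then $E$ is an $S$-flat sheaf near $C\times\{s\}$ (see \cite[Lemma 3.31]{H06}), hence over a neighbourhood of $s$. Conversely, $S$-flat coherent sheaves are perfect because $C$ is smooth.
\end{proof}

\begin{example}
For $n=2$ the algebra $B$ is $A$ or $\CC\times\CC$. So $\cH$ is a copy of the category of triples or of the category of pairs of sheaves.
\end{example}

\subsection{Moduli of quiver representations}

Fix a quiver without oriented cycles and a dimension vector $d$. Let $\Rep$ be the space of representations of dimension $d$, with its action of $\GL(d)$. Let $\Theta$ be a real linear form on dimension vectors with $\Theta(d)=0$. A point of $\Rep$ is \emph{$\Theta$-semistable} if $\Theta\leq0$ on all its subrepresentations.

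\begin{theorem}[{King \cite[Propositions 3.1 and 4.3]{Ki94}}]\label{thm:king}
The $\Theta$-semistable locus $\Rep^{ss}\subset\Rep$ is open and has a projective good quotient by $\GL(d)$.
\end{theorem}

King takes $\Theta$ integral. This is no restriction: only the signs of $\Theta$ on the finitely many vectors $0\leq d'\leq d$ matter, and a system of homogeneous rational linear equations and strict inequalities with a real solution has an integral one.

By \cite[Theorem 13.6 and Lemma 4.14]{A13}, it follows that every closed substack of $[\Rep^{ss}/\GL(d)]$ has a projective good moduli space.

\section{Semistable chains as sheaves}

From now on we fix $\sigma=(Z,\cP)\in\Stab(\cT)$.

\subsection{Torsion objects}

Call $E\in\cT$ \emph{torsion} if its cohomology sheaves have finite support. The next lemma is where the genus matters.

\begin{lemma}\label{lem:xi}
Let $E'\xrightarrow{f}E\to E''\to E'[1]$ be an exact triangle in $\cT$ with $\Hom(E',E'')=0$. If $E$ is torsion, then so are $E'$ and $E''$.
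\end{lemma}

\begin{proof}
Choose $0\neq\xi\in H^1(C,\cO_C)=\Hom(\cO_C,\cO_C[1])$. Tensoring with $\xi$ gives morphisms $\xi_F\colon F\to F[1]$, natural in $F\in\cT$. We claim that $\xi_F=0$ if and only if $F$ is torsion.

If $F$ is torsion, then $\Hom(F,F[1])$ can be computed on an affine neighbourhood of the support, and there $\xi$ vanishes. Suppose that $F$ is not torsion. A complex on a curve is the sum of its shifted cohomology sheaves, so the object of $D^b(C)$ underlying $F$ has a shifted vector bundle $V\neq0$ as a direct summand. The trace of $\xi_V$ is $\rk(V)\,\xi\neq0$, so $\xi_F\neq0$.

Now $f[1]\circ\xi_{E'}=\xi_E\circ f=0$. Hence $\xi_{E'}$ factors as $E'\to E''\to E'[1]$, and so it is zero. Thus $E'$ is torsion, and then so is $E''$.
\end{proof}

\begin{lemma}\label{lem:factors}
Every stable factor of a torsion object has the form $M\otimes\cO_x$ with $M\in\cD$ and $x\in C$.
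\end{lemma}

\begin{proof}
Let $E\neq0$ be torsion, and let $F$ be a stable subobject of its first HN factor $E^+\in\cP(\psi)$. Let $E'\subset E^+$ be a maximal subobject in $\cP(\psi)$ all of whose stable factors are $F$, and let $E''$ be the cone of $E'\to E$. By maximality $\Hom(F,E^+/E')=0$. The other HN factors of $E''$ have phase $<\psi$, so $\Hom(E',E'')=0$. By Lemma \ref{lem:xi}, both $E'$ and $E''$ are torsion. By induction on the number of stable factors, it remains to treat $F$.

Since $E'$ is an iterated extension of copies of $F$, at the generic point of $C$ the highest non-zero cohomology of $F$, if there were one, would be a quotient of that of $E'$. So $F$ is torsion. Being indecomposable, it is supported at one point $x$. Consider the triangle
\[F(-x)\longrightarrow F\longrightarrow F|_x\otimes\cO_x.\]
Here $F(-x)\cong F$ is stable, and the first map is not invertible because $F|_x\neq0$. It is therefore zero, and $F$ is a direct summand of $F|_x\otimes\cO_x$. Write $F|_x$ as a sum of shifted indecomposable modules $M_j$. Each $M_j\otimes\cO_x$ is indecomposable, so $F$ is one of them by the Krull--Schmidt theorem.
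\end{proof}

\subsection{The slicing on a fibre}

For $x\in C$ and $\psi\in\RR$, put
\[\cQ_x(\psi)=\{M\in\cD\mid M\otimes\cO_x\in\cP(\psi)\}.\]

\begin{lemma}\label{lem:fibre}
$\cQ_x$ is a slicing of $\cD$. If $E\in\cP(\psi)$, then $E|_x\in\cQ_x([\psi,\psi+1])$.
\end{lemma}

\begin{proof}
The functor $-\otimes\cO_x$ has the left inverse $\bR\Gamma(C,-)$. It is therefore faithful, which gives the Hom-vanishing axiom.

Let $M\in\cD$. By Lemma \ref{lem:factors}, the HN filtration of $M\otimes\cO_x$ consists of torsion objects. It splits according to support, and its part at a point $y\neq x$ is an HN filtration of $0$, hence trivial. By the same lemma, the HN factor of phase $\psi$ is then an iterated extension of objects $M'\otimes\cO_x$ with $M'\in\cQ_x(\psi)$. As $\cQ_x(\psi)$ is closed under extensions, applying $\bR\Gamma$ gives an HN filtration of $M$.

The last assertion follows from \eqref{eq:adj}: there are no non-zero maps from $E|_x$ to $\cQ_x(<\psi)$, and none from $\cQ_x(>\psi+1)$ to $E|_x$.
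\end{proof}

The second half of the next proof is a variant of \cite[Lemma 6.4]{B07}; compare \cite[\S4]{FLZ22}.

\begin{proposition}\label{prop:indep}
The slicing $\cQ=\cQ_x$ does not depend on $x$.
\end{proposition}

\begin{proof}
We first show that, for all $x,y\in C$ and $\psi\in\RR$,
\begin{equation}\label{eq:close}
\Hom\bigl(\cQ_x(>\psi+1),\,\cQ_y(\leq\psi)\bigr)=0.
\end{equation}
Let $M_1\in\cQ_x(>\psi+1)$ and $M_2\in\cQ_y(\leq\psi)$. Take the triangle $E'\to M_1\otimes\cO_C\to E''$ with $E'\in\cP(>\psi)$ and $E''\in\cP(\leq\psi)$. Lemma \ref{lem:fibre} gives $\Hom(M_1,E''|_x)=0$ and $\Hom(E'|_y,M_2)=0$. By semicontinuity, both vanishings hold with a general point $z$ in place of $x$ and $y$. The first makes $M_1$ a direct summand of $E'|_z$, and the second then gives $\Hom(M_1,M_2)=0$.

By \eqref{eq:close}, applied in both orders, we have
\[\cQ_y(\leq\psi)\subset\cQ_x(\leq\psi+1)\qquad\text{and}\qquad\cQ_y(>\psi+1)\subset\cQ_x(>\psi).\]
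Let $0\neq M\in\cD$, and let $\psi$ be its lowest phase for $\cQ_y$. There is a triangle $M'\to M\to M''$ with $M'\in\cQ_y(>\psi)$ and $0\neq M''\in\cQ_y(\psi)$. Suppose that $M\in\cQ_x(>\psi)$. Since also $M'[1]\in\cQ_x(>\psi)$, we get $M''\in\cQ_x((\psi,\psi+1])$. Then $Z(M''\otimes\cO_x)$ has an argument in $(\pi\psi,\pi\psi+\pi]$, while $Z(M''\otimes\cO_y)$ has argument $\pi\psi$. This is impossible, as the two objects have the same numerical class.

By symmetry, every non-zero object has the same lowest phase for $\cQ_x$ and for $\cQ_y$. The lowest phases determine a slicing.
\end{proof}

\subsection{A heart containing the semistable objects}

Replacing $(Z,\cP)$ by $(e^{-i\pi\phi}Z,\cP(\,\cdot+\phi))$, we assume from now on that the phase in Theorem \ref{thm:intro} is $\phi=0$.

Consider the bounded t-structure $\cD^{\leq0}=\cQ(\geq0)$, $\cD^{\geq0}=\cQ(<1)$, with heart $\cB=\cQ([0,1))$. This heart has finitely many indecomposable objects $M$, and the numbers $Z(M\otimes\cO_x)$ have arguments in $[0,\pi)$. Some real linear form is therefore at least $1$ on each of these numbers, so $\cB$ has finite length. Let $B$ and $\cH=\Coh(C,B)\subset\cT$ be given by Lemma \ref{lem:heart}.

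\begin{proposition}\label{prop:sandwich}
We have $\cP(\geq0)\subset\cT^{\leq0}$ and $\cP(\leq0)\subset\cT^{\geq0}$. Consequently
\[\cP(0)\subset\cH\subset\cP((-1,1)).\]
\end{proposition}

\begin{proof}
The first inclusion follows from Lemmas \ref{lem:fibre} and \ref{lem:heart}(2). For the second, it suffices to treat a stable object $E$ of phase $\leq0$.

If $E$ is torsion, then $E=M\otimes\cO_x$ with $M\in\cQ(\leq0)\subset\cD^{\geq0}$, so $E\in\cT^{\geq0}$. Suppose that $E$ is not torsion, and let $M\in\cQ(\geq0)$. The stable factors of $M\otimes\cO_x$ are torsion of phase $\geq0$, so they have no non-zero maps to $E$. By \eqref{eq:adj}, $E|_x[-1]\in\cQ(<0)$. Thus $E|_x\in\cD^{\geq0}$ for all $x$, and $E\in\cT^{\geq0}$.

Finally, $\cP(\geq1)\subset\cT^{\leq-1}$ has no non-zero maps to $\cH$, and $\cH$ has none to $\cP(\leq-1)\subset\cT^{\geq1}$.
\end{proof}

Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $B$, and let $S_1,\dots,S_n$ be the corresponding one-dimensional simple modules. For $E\in\cH$ we now write $E_i=Ee_i\in\Coh(C)$.

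The radical filtration gives $[E]=\sum_i[S_i\otimes E_i]$, and the $[S_i]$ form a basis of $K(\cD)$. So fixing the numerical class of $E$ amounts to fixing the ranks and Euler characteristics of the $E_i$. In particular, there are real constants $a_i,b_i$ with
\[\theta(E):=\Im Z(E)=\sum_i\bigl(a_i\,\chi(E_i)-b_i\rk E_i\bigr)\qquad\text{for all }E\in\cH.\]
Put $\cF=\cH\cap\cP(\leq0)$.

\begin{corollary}\label{cor:theta}
\leavevmode
\begin{enumerate}
\item $\cF$ is closed under subobjects in $\cH$. For $G\in\cF$ we have $\theta(G)\leq0$, with equality if and only if $G\in\cP(0)$.
\item An exact triangle $E'\to E\to E''$ with $E\in\cH$, $E'\in\cP(\geq0)$ and $E''\in\cP(\leq0)$ is a short exact sequence in $\cH$.
\item For each $i$ we have $a_i\geq0$, and $a_ik+b_i>0$ for all $k\gg0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A subobject $F\subset G$ is an extension of $G$ by $(G/F)[-1]\in\cP(<0)$. The statement about $\theta$ holds because $\cF\subset\cP((-1,0])$.

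(2) We have $E'\in\cT^{\leq0}$ and $E''\in\cT^{\geq0}$. Now take the long exact cohomology sequence.

(3) Since $S_i\in\cQ([0,1))$, we have $a_i=\theta(S_i\otimes\cO_x)\geq0$. Suppose that $a_i=0$, so that $S_i\in\cQ(0)$. We must show that $b_i>0$.

Let $L$ be a line bundle. A non-zero subobject of $S_i\otimes L$ has the form $S_i\otimes L'$ with $L'$ a line bundle. Its fibre is $S_i$, so by Lemma \ref{lem:fibre} it does not lie in $\cP(>0)$. By (2) we get $S_i\otimes L\in\cF$, and so $-b_i=\theta(S_i\otimes L)\leq0$. If $b_i=0$, then $S_i\otimes L\in\cP(0)$ for every $L$, and hence
\[Z(S_i\otimes L)=Z(S_i\otimes\cO_C)+\deg(L)\,Z(S_i\otimes\cO_x)\in\RR_{>0}.\]
As $Z(S_i\otimes\cO_x)\in\RR_{>0}$, this fails for $\deg L\ll0$.
\end{proof}

\section{Moduli of Bridgeland semistable holomorphic chains}

In this section objects of $\cH$ are viewed as sheaves of $B$-modules, and $H^0$, $H^1$ denote their sheaf cohomology on $C$.

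\subsection{Boundedness}

\begin{lemma}\label{lem:bounded}
For every sufficiently large integer $k_0$ the following hold.
\begin{enumerate}
\item If $E\in\cP(0)$ and $k\geq k_0$, then $H^1(E(k))=0$ and $E(k)$ is globally generated.
\item If $G\in\cF$ and $a_j>0$, then $H^0(G_j(-k_0))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $H^1(E\otimes L)\neq0$ for a line bundle $L$ of degree $l$. Serre duality gives a non-zero map of sheaves $E\to\omega_C\otimes L^{-1}$. By adjunction we get a non-zero morphism $E\to B^*\otimes\omega_C\otimes L^{-1}$ in $\cH$, where $B^*=\Hom_\CC(B,\CC)$. Let $G$ be its image. Each $G_i$ is a subsheaf of a sum of copies of $\omega_C\otimes L^{-1}$, so it is torsion-free and $\chi(G_i)\leq(g-1-l)\rk G_i$. On the other hand $\theta(G)\geq0$, by Corollary \ref{cor:theta}(1) applied to the kernel. Hence
\[0\leq\theta(G)\leq-\sum_i\bigl(a_i(l+1-g)+b_i\bigr)\rk G_i.\]
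By Corollary \ref{cor:theta}(3), this bounds $l$ from above, independently of $E$. Thus, for large $k$, we have $H^1(E(k))=0$ and $H^1(E(k)(-x))=0$ for all $x\in C$. The latter implies global generation.

(2) A non-zero map $s\colon\cO(k_0)\to G_j$ induces a morphism $e_jB\otimes\cO(k_0)\to G$, whose image $F$ has $F_j\neq0$. If $F$ is torsion, then $\theta(F)\geq a_j\chi(F_j)>0$. Otherwise $s$ is injective, so $\rk F_j\geq1$. Each $F_i$ is a quotient of $\cO(k_0)^{\oplus\dim B}$, so $\chi(F_i)\geq(k_0+1-g)\rk F_i$ and
\[\theta(F)\geq a_j(k_0+1-g)-\dim B\cdot\sum_i|b_i|>0\]
for large $k_0$. Both cases contradict Corollary \ref{cor:theta}(1).
\end{proof}

Fix such a $k_0$. For $G\in\cH$ put
\[\theta_k(G)=\sum_i\bigl(a_i\,h^0(G_i(k))-(a_ik+b_i)\rk G_i\bigr)=\theta(G)+\sum_ia_i\,h^1(G_i(k)).\]
The next lemma plays the role of the Le Potier--Simpson estimate.

\begin{lemma}\label{lem:LP}
Fix $r\geq0$. For all $k\gg0$, every $G\in\cF$ with $\rk G\leq r$ and $G\notin\cP(0)$ satisfies $\theta_k(G)<0$.
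\end{lemma}

\begin{proof}
If $h^1(G_i(k))=0$ whenever $a_i>0$, then $\theta_k(G)=\theta(G)<0$. So suppose that $a_j>0$ and $h^1(G_j(k))\neq0$.

If $a_i>0$, then every subsheaf $K\subset G_i$ has $H^0(K(-k_0))=0$. Hence $K$ is locally free, and twisting by one point at a time gives $h^0(K(k))\leq(k+k_0)\rk K$. For $i\neq j$ we apply this to $K=G_i$. For $i=j$ we apply it to the kernel of a non-zero map $G_j\to\omega_C(-k)$, and obtain
\[h^0(G_j(k))\leq(k+k_0)(\rk G_j-1)+g.\]
Summing up,
\[\theta_k(G)\leq\sum_i(a_ik_0-b_i)\rk G_i-a_j(k+k_0-g).\]
This is negative once $k$ is large in terms of $r$.
\end{proof}

\subsection{The semistable locus of a Quot scheme}

We may assume that $\beta$ is the class of an object of $\cP(0)$, since otherwise the stack is empty. Then $\theta(\beta)=0$. Let $r$ be the rank of the sheaves $E\in\cH$ of class $\beta$. Fix $k\geq k_0$ such that Lemma \ref{lem:LP} holds and $c_i:=a_ik+b_i>0$ for all $i$. Choose vector spaces $V_i$ of dimension $\chi(E_i(k))$, and put
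\[\cV=\bigoplus_iV_i\otimes e_iB\otimes\cO(-k)\in\cH,\qquad\GL(V)=\prod_i\GL(V_i).\]
A morphism $\cV\to E$ in $\cH$ is the same as a collection of linear maps $V_i\to H^0(E_i(k))$.

Let $R$ be the scheme of quotients $\cV\twoheadrightarrow E$ in $\cH$ of class $\beta$. It is the closed subscheme of a product of Quot schemes of the sheaves $\cV_j$ on which the kernel is a $B$-submodule. Thus $R$ is projective, and $\GL(V)$ acts on it.

Given a point of $R$ and subspaces $V_i'\subset V_i$, let $\cV'\subset\cV$ be the corresponding subobject. We say that its image $F\subset E$ is \emph{generated by $V'$}. Such data are parametrised by a scheme of finite type, so the sheaves $F$ and the kernels of $\cV'\to F$ form bounded families. For all $m\gg k$ we therefore have, for all these data at once,
\begin{equation}\label{eq:m}
H^1(F(m))=0\qquad\text{and}\qquad H^0(\cV'(m))\to H^0(F(m))\ \text{is surjective}.
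\end{equation}
Put $H_{ij}=e_iBe_j\otimes H^0(\cO(m-k))$. For $m\gg k$ the quotients
\[\bigoplus_iV_i\otimes H_{ij}=H^0(\cV_j(m))\twoheadrightarrow W_j:=H^0(E_j(m))\]
define Grothendieck's closed embedding of $R$ in a product of Grassmannians $\mathrm{Gr}$; see \cite[\S2.2]{HL10}.

We view $(V,W)$ as a representation of the quiver with $n$ sources, $n$ sinks, and $\dim H_{ij}$ arrows from the $i$-th source to the $j$-th sink. Define
\[\Theta(V',W')=\sum_i\Bigl(a_i\dim V_i'-c_i\,\frac{\dim W_i'-\dim V_i'}{m-k}\Bigr).\]
Then $\Theta(V,W)=\theta(\beta)=0$. The coefficient of each $\dim V_i'$ is strictly positive, even if $a_i=0$, and that of each $\dim W_i'$ is strictly negative. Let $R^{ss}\subset R$ be the open subscheme on which $(V,W)$ is $\Theta$-semistable.

\begin{proposition}\label{prop:git}
For $m\gg k$, a point $\cV\twoheadrightarrow E$ of $R$ lies in $R^{ss}$ if and only if $E\in\cP(0)$ and all the maps $V_i\to H^0(E_i(k))$ are isomorphisms.
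\end{proposition}

\begin{proof}
By \eqref{eq:m}, the smallest subrepresentation containing $V'$ is $(V',H^0(F(m)))$, where $F$ is generated by $V'$. Given the signs of the coefficients of $\Theta$, it suffices to test semistability on these. Since $h^0(F_i(m))=\chi(F_i(k))+(m-k)\rk F_i$, the value of $\Theta$ on such a subrepresentation is
\[\Theta(V')=\lambda+\frac{\epsilon}{m-k},\]
where
\[\lambda=\sum_i(a_i\dim V_i'-c_i\rk F_i),\qquad\epsilon=\sum_ic_i\bigl(\dim V_i'-\chi(F_i(k))\bigr).\]
By boundedness, $(\lambda,\epsilon)$ ranges over a finite set independent of $m$. We take $m$ so large that $\Theta(V')$ has the sign of $\lambda$ whenever $\lambda\neq0$.

Suppose that $E\in\cP(0)$ and $V_i\cong H^0(E_i(k))$ for all $i$. For any $V'$ we have $F\in\cF$ and $\dim V_i'\leq h^0(F_i(k))$, so $\lambda\leq\theta_k(F)$. If $F\notin\cP(0)$, then $\lambda<0$ by Lemma \ref{lem:LP}. If $F\in\cP(0)$, then $H^1(F(k))=0$ by Lemma \ref{lem:bounded}, so $\lambda\leq\theta(F)=0$ and $\epsilon\leq0$. In both cases $\Theta(V')\leq0$.

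Conversely, take a point of $R^{ss}$ and suppose that $E\notin\cP(0)$. Since $E\in\cP((-1,1))$ and $\theta(E)=0$, some HN factor of $E$ has negative phase. By Corollary \ref{cor:theta}(2), $E$ has a non-zero quotient $G\in\cH\cap\cP(<0)$. Let $V_i'$ be the kernel of $V_i\to H^0(G_i(k))$. Then $F$ maps to zero in $G$, so
\[\dim V_i'\geq\dim V_i-h^0(G_i(k))\qquad\text{and}\qquad\rk F_i\leq\rk E_i-\rk G_i.\]
By Lemma \ref{lem:LP} we get $\lambda\geq\theta(E)-\theta_k(G)>0$, which contradicts semistability. Hence $E\in\cP(0)$.

Finally, let $V_i'$ be the kernel of $V_i\to H^0(E_i(k))$. Then $(V',0)$ is a subrepresentation, so $V'=0$ by semistability. As $h^0(E_i(k))=\dim V_i$ by Lemma \ref{lem:bounded}, these maps are isomorphisms.
\end{proof}

\subsection{Algebraic moduli stacks and good moduli spaces}

Fix $m$ as in Proposition \ref{prop:git}. Since we have reduced to $\phi=0$, the following result proves Theorem \ref{thm:intro}.

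\begin{theorem}\label{thm:main}
In any family, the locus of fibres which lie in $\cP(0)$ and have class $\beta$ is open. There is an isomorphism
\[\cM^{\beta,0}(\sigma)\cong[R^{ss}/\GL(V)].\]
This is an algebraic stack of finite type over $\CC$ with a projective good moduli space.
\end{theorem}

\begin{proof}
Consider the following condition on a fibre $E_s$ of a family: it lies in $\cH$, it has class $\beta$, and $E_s(k)$ is globally generated with $H^1(E_s(k))=0$. This condition is open, by Lemma \ref{lem:heart}(3) and semicontinuity. Every object of $\cP(0)$ of class $\beta$ satisfies it, by Proposition \ref{prop:sandwich} and Lemma \ref{lem:bounded}.

A family over $S$ all of whose fibres satisfy the condition is an $S$-flat sheaf $E\in\Coh(C\times S,B)$. The direct images of the $E_i(k)$ on $S$ are locally free of rank $\dim V_i$ and commute with base change. Their frame bundle is a $\GL(V)$-torsor over $S$. It has an equivariant map to the open subscheme $R^\circ\subset R$ on which all the maps $V_i\to H^0(E_i(k))$ are isomorphisms. Conversely, given a torsor with an equivariant map to $R^\circ$, the universal quotient descends to a family over $S$. These constructions are mutually inverse, so such families form the stack $[R^\circ/\GL(V)]$.

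By Proposition \ref{prop:git}, the points of $R^\circ$ with $E\in\cP(0)$ are exactly those of the open subscheme $R^{ss}\subset R^\circ$. This proves the openness and the isomorphism. In particular the stack is algebraic and of finite type.

Now regard the $W_j$ as fixed vector spaces, and let $\Rep$ be the space of representations of our quiver on $(V,W)$. The open subset on which all the maps $\bigoplus_iV_i\otimes H_{ij}\to W_j$ are surjective is a $\GL(V)$-equivariant $\GL(W)$-torsor over $\mathrm{Gr}$. It contains $\Rep^{ss}$, because a subrepresentation $(V,W')$ with $W'\neq W$ has $\Theta>0$. Since $R$ is closed in $\mathrm{Gr}$, we obtain a closed immersion
\[[R^{ss}/\GL(V)]\hookrightarrow[\Rep^{ss}/(\GL(V)\times\GL(W))].\]
By Theorem \ref{thm:king} and the comments after it, $[R^{ss}/\GL(V)]$ has a projective good moduli space.
\end{proof}

\end{document}
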